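# Filling area and volume growth: a sharp criterion for simple connectivity at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Funar and Grimaldi proved that a simply connected open manifold of bounded geometry, linear volume growth and sublinear filling growth is simply connected at infinity. We remove the curvature bounds and replace linear growth by the optimal trade-off between volume growth and filling area. For example, if loops of length $l$ bound discs of area $O(l^p)$, $p\ge2$, then volume growth $o(r^{p/(p-1)})$ suffices. In dimension three, $o(r^{(p+1)/(p-1)})$ suffices. Contractible examples of bounded geometry show that these thresholds are sharp in every dimension $n\ge3$.

## 1. Introduction

Throughout, $M$ is a complete, simply connected, non-compact Riemannian manifold without boundary, of dimension $n\ge2$. Let $\rho$ be the distance from a base point, and put
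$$B(r)=\{\rho\le r\},\qquad v(r)=\operatorname{vol}B(r),\qquad \nu(r)=v(r)-v(r-20).$$
For a Lipschitz loop $\gamma$, let $\operatorname{Fill}(\gamma)$ be the infimum of the areas of Lipschitz discs bounded by $\gamma$. Put
$$F(l,r)=\sup\{\operatorname{Fill}(\gamma):\gamma\subset B(r),\ \operatorname{length}\gamma\le l\},\qquad F(l)=\sup_rF(l,r).$$
The manifold $M$ is *simply connected at infinity* (s.c.i.) if for every compact $K$ there is a compact $L\supset K$ such that all loops in $M\setminus L$ are null-homotopic in $M\setminus K$. The letters $c,C$ denote positive constants that may change from line to line.

### Previous results

**Theorem (Funar–Grimaldi [FG]).** *Suppose that $M$ has bounded geometry (bounded sectional curvature and positive injectivity radius), that $v(r)=O(r)$, and that $F(l,r)=o(r)$ for each $l$. Then $M$ is s.c.i.*

To my knowledge this is still the best criterion in terms of volume growth and filling area. Growth types of bounded geometry metrics, without filling conditions, are studied in [GP]. Related later criteria have different hypotheses:

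- Balacheff, Gil Moreno de Mora Sardà and Sabourau [BGS, §3] prove that $M$ is s.c.i. if, for some $c<1$ and all large $r$, every loop in $B(r)$, of any length, contracts in its $cr$-neighbourhood.
- A complete contractible 3-manifold is $\mathbb R^3$ if it has finite volume and Ricci curvature bounded below [BF], or positive scalar curvature and $\liminf v(r)/r=0$ [BZ].

### New results

We replace bounded geometry by two weaker conditions.

**(NC)** The volumes of the unit balls of $M$ have a positive lower bound.

**(SL)** For every compact $K$ there are $\varepsilon>0$ and a compact $L\supset K$ such that all loops of length less than $\varepsilon$ in $M\setminus L$ are null-homotopic in $M\setminus K$.

A positive injectivity radius implies both, with no curvature assumption; for (NC) see [Cr]. Condition (SL) is necessary for $M$ to be s.c.i. It also holds whenever $F(l)\to0$ as $l\to0$ (see §2).

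**Theorem A.** *Assume (SL), and if $n\ge4$ assume (NC). Put $d=2$ if $n=3$, and $d=1$ otherwise. If $M$ is not s.c.i., there is a constant $C$ such that, for all large $r$,*
$$r\ \le\ C\int_1^{\,C(1+\nu(r))^{1/d}}\frac{F(l,r)}{l^2}\,dl. \tag{1}$$
*The same inequality holds with $v(r)/r$ in place of $\nu(r)$.*

**Corollary B.** *Assume (SL), and (NC) if $n\ge4$, and let $d$ be as above. Then $M$ is s.c.i. in each of the following cases.*

1. *$F(l,r)=o(r)$ for each $l$, and $\liminf\nu(r)<\infty$. The latter holds if $\liminf v(r)/r<\infty$.*
2. *$F(l,r)\le Cl^pr^\beta$ for $l,r\ge1$, where $p>1$ and $0\le\beta<1$, and*
$$\liminf_{r\to\infty}\ v(r)\big/r^{\,1+d(1-\beta)/(p-1)}=0.$$
3. *$F(l)\le C\Phi(Cl)$ for $l\ge1$, and $\liminf v(r)/(r\sigma_\Phi(r)^d)=0$. Here $\Phi$ is continuous on $[1,\infty)$, $\Phi(1)=1$, $\Phi(l)/l^2$ is non-decreasing, and $\sigma_\Phi$ is the inverse function of $\Phi(l)/l$.*
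4. *$F(l)\le Cl$ for $l\ge1$, and $\liminf r^{-1}\log v(r)=0$.*

Case 1 contains the Funar–Grimaldi theorem. Cases 2–4 allow superlinear growth.

To state sharpness, call $\sigma:[1,\infty)\to[1,\infty)$ *admissible* if $\sigma(1)=1$, $\sigma$ is non-decreasing, and $\sigma(t)/t$ is non-increasing.

**Theorem C.** *For each $n\ge3$ there is a contractible open $n$-manifold, not s.c.i., with the following property. For every admissible $\sigma$ it carries a complete metric of bounded geometry such that, for $l,r\ge1$ and with $d$ as in Theorem A,*
$$v(r)\le Cr\sigma(r)^d,\qquad F(l,r)\le Cl\cdot\max\{t\in[1,r]:\sigma(t)\le Cl\}. \tag{2}$$

Since $t\le r\sigma(t)/\sigma(r)$ for $t\le r$, these metrics satisfy $F(l,r)\le Cl^2r/\sigma(r)$. Hence the version of (1) with $v(r)/r$ is attained up to a constant factor for every admissible $\sigma$. There are three notable special cases.

- Taking $\sigma=1$ shows that $o(r)$ cannot be replaced by $O(r)$ in case 1.
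- Taking $\sigma(t)=t^{(1-\beta)/(p-1)}$ shows that case 2 is sharp for all $p\ge2$ and $0\le\beta<1$. Indeed, the maximum in (2) is then at most $r^\beta(Cl)^{p-1}$.
- Taking $\sigma=\sigma_\Phi$ shows that case 3 is sharp for every $\Phi$.

Thus the least possible volume growth of a simply connected manifold of positive injectivity radius that is not s.c.i. is exactly as follows.

| Bound on $F(l)$, $l\ge 1$ | $n=3$ | $n\ge4$ |
|---|---|---|
| $Cl^2$ | $r^3$ | $r^2$ |
| $Cl^p$, $p\ge2$ | $r^{(p+1)/(p-1)}$ | $r^{p/(p-1)}$ |
| $Ce^{Cl}$ | $r\log^2r$ | $r\log r$ |

More information about an end improves the exponent.

**Theorem D.** *Assume (SL). Suppose that an end of $M$ has a closed neighbourhood diffeomorphic to $N\times[0,\infty)$, with $N$ closed and connected. Then both versions of (1) hold*

- *with $d=2$, if $\pi_1N$ is not free and (NC) holds;*
- *with $d=n-1$, if $N$ is aspherical.*

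**Corollary E.** *Let $M$ be contractible, $n\ge3$, with $F(l)\le Cl^2$ for all $l>0$. If $n\ge4$, assume (NC). Then $M$ is homeomorphic to $\mathbb R^n$ if $\liminf v(r)/r^2=0$. If $n=3$, or if $M$ is the interior of a compact smooth manifold, then $\liminf v(r)/r^3=0$ suffices.*

In particular, a complete contractible 3-manifold with a quadratic isoperimetric inequality and subcubic volume growth is $\mathbb R^3$, with no further geometric assumption. By Theorem C, whose 3-dimensional example is the Whitehead manifold, this fails for cubic growth.

The proof compares two estimates for the shortest distant loop that cannot be contracted outside a fixed compact set. Small filling area forces this loop to be long (§2). Small volume forces it to be short (§§3–4). The examples are constructed in §5.

## 2. The filling estimate

Fix a smooth function $h$ on $M$ with $|h-\rho|\le1$ and $|\nabla h|\le2$. Given a compact set $K$, call a loop *essential* if it lies in $M\setminus K$ and is not null-homotopic there.

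The first lemma is a form of the slicing argument of [FG].

**Lemma 1.** *Let $\max_Kh<t'<t$, and let $\gamma$ be an essential loop in $\{h\ge t\}$. Suppose that every essential loop contained in a level set $\{h=u\}$ with $t'<u<t$ has length at least $s$. Then $\operatorname{Fill}(\gamma)\ge s(t-t')/2$.*

*Proof.* Let $f:D^2\to M$ fill $\gamma$, and assume first that $f$ is smooth. Let $u\in(t',t)$ be a regular value of $h\circ f$. The component of $\{h\circ f\ge u\}$ containing $\partial D^2$ is a disc with holes, and it is mapped into $M\setminus K$.

Since $\gamma$ is essential, the boundary of at least one hole is mapped to an essential loop. So $f$ restricted to $\{h\circ f=u\}$ has length at least $s$. Sard's theorem and the coarea formula give $s(t-t')\le2\operatorname{area}(f)$.

A Lipschitz disc can be approximated by smooth ones, uniformly and in $W^{1,2}$, so that the areas converge. For any $\delta>0$, the boundaries of close approximations are essential and lie in $\{h\ge t-\delta\}$. Apply the smooth case and let $\delta\to0$. ∎

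This justifies the claim that (SL) holds if $F(l)\to0$ as $l\to0$. Fix $a>\max_Kh$. Essential loops in the compact set $\{a\le h\le a+1\}$ have length at least some $s_0>0$. By Lemma 1, essential loops in $\{h\ge a+1\}$ have filling area at least $s_0/2$. They therefore cannot be arbitrarily short.

The dyadic summation in the next proof is modelled on the usual passage from filling area to filling radius; compare [G2, §5].

**Proposition 2.** *Assume (SL). For each compact $K$ there are $a>0$ and $\varepsilon\in(0,1]$ with the following property. If $a<b\le r-1$ and $\{h\ge b\}\cap B(r)$ contains an essential loop of length at most $L$, then*
$$b-a\le8\int_\varepsilon^{4L}\frac{F(l,r)}{l^2}\,dl.$$

*Proof.* By (SL), choose $a>\max_Kh$ and $\varepsilon$ so that all essential loops in $\{h\ge a\}$ have length at least $\varepsilon$.

For $t\in[a,b]$, let $s(t)$ be the infimum of the lengths of essential loops in $\{h\ge t\}\cap B(r)$. The function $s$ is non-decreasing, with $\varepsilon\le s\le L$. Hence $[a,b]$ is partitioned into the intervals
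$$J_i=\{t:2^{i-1}\le s(t)<2^i\},\qquad i\in\mathbb Z.$$

Let $t'<t$ lie in $J_i$. There is an essential loop of length less than $2^i$ in $\{h\ge t\}\cap B(r)$. The level sets between $t'$ and $t$ lie in $B(r)$, so their essential loops have length at least $s(t')\ge2^{i-1}$. Lemma 1 gives $2^{i-2}(t-t')\le F(2^i,r)$. Therefore
$$|J_i|\le\frac{4F(2^i,r)}{2^i}\le8\int_{2^i}^{2^{i+1}}\frac{F(l,r)}{l^2}\,dl.$$
If $J_i$ is non-empty, then $[2^i,2^{i+1}]\subset[\varepsilon,4L]$. Sum over $i$. ∎

## 3. The volume estimate

For a compact metric space $X$, the Urysohn width $\operatorname{UW}_{d-1}(X)$ is the infimum of the numbers $\omega$ such that $X$ has a finite open cover of multiplicity at most $d$ by sets of diameter at most $\omega$. The Hausdorff content $\operatorname{HC}_d(X)$ is the infimum of $\sum r_i^d$ over covers of $X$ by balls of radii $r_i$. We use two published inequalities, with the constants obtained by Nabutovsky [Na].

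**(W1)** (Liokumovich–Lishak–Nabutovsky–Rotman [LLNR]; see also [Pa].) For every compact metric space $X$ and integer $d\ge1$,
$$\operatorname{UW}_{d-1}(X)\le8d\operatorname{HC}_d(X)^{1/d}.$$

**(W2)** (Guth [Gu].) For every closed connected Riemannian $d$-manifold $X$,
$$\operatorname{UW}_{d-1}(X)\le d\operatorname{vol}(X)^{1/d}.$$

The following definition, and the passage from small width to short loops, adapt ideas of Gromov [G1].

**Definition.** $M$ is *$d$-essential at infinity* if there is a compact set $K$ with the following property. Let $\Omega$ be any compact smooth domain containing $K$ in its interior. Then every finite open cover of $\partial\Omega$ of multiplicity at most $d$ has a member that contains an essential loop.

**Theorem 3.** *Suppose that $M$ satisfies (SL) and is $d$-essential at infinity. Suppose also that either (NC) holds or $d=n-1$. Then both versions of (1) hold with this $d$.*

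*Proof.* Take $K$ from the definition, and let $r$ be large. For a regular value $t\in(r-11,r-9)$ of $h$, put
$$\Sigma=\{h=t\}=\partial\{h\le t\},\qquad U=\{|h-t|<5\}.$$
Then $U\subset B(r)\setminus B(r-20)$. So $U$ misses $K$, and $\operatorname{vol}U\le\nu(r)$.

*Claim.* For a suitable $t$, the hypersurface $\Sigma$ has a finite open cover of multiplicity at most $d$ in which any two points of a member are joined by a path in $U$ of length at most $\omega=C(1+\nu(r))^{1/d}$.

If $d=n-1$, the coarea formula gives a regular value $t\in(r-11,r-9)$ with $\operatorname{vol}_{n-1}\Sigma\le\nu(r)$. Apply (W2) to each component of $\Sigma$.

If (NC) holds, take any regular $t$ in this interval and a maximal $2$-separated subset $\{x_1,\dots,x_m\}$ of $\Sigma$, for the distance of $M$. The open unit balls about the $x_i$ are disjoint and lie in $U$, so $m\le C\nu(r)$. Each point of $\Sigma$ is joined to some $x_i$ by a geodesic of length at most $2$, and this geodesic lies in $U$.

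Give each component $\Sigma_0$ of $\Sigma$ the distance defined by lengths of paths in $U$. Then $\Sigma_0$ is covered by at most $m$ sets of diameter at most $4$, so $\operatorname{HC}_d(\Sigma_0)\le4^dm$. Now (W1) proves the claim.

By the choice of $K$, some member of the cover contains an essential loop, which we may take to be Lipschitz. Cut it into arcs of length at most $1$. Join each division point to the first one by a path in $U$ of length at most $\omega$. This expresses the loop, up to homotopy in $U$, as a product of loops of length at most $L=2\omega+1$. One of the factors is essential, and it lies in $\{h\ge r-16\}\cap B(r)$.

Proposition 2 now gives
$$r-16-a\le8\int_\varepsilon^{4L}\frac{F(l,r)}{l^2}\,dl.$$
This proves (1), because
$$\int_\varepsilon^1\frac{F(l,r)}{l^2}\,dl\le\frac{F(1,r)}\varepsilon\le\frac2\varepsilon\int_1^2\frac{F(l,r)}{l^2}\,dl.$$

Finally, $\int_{r/2}^r\nu(t)\,dt\le20\,v(r)$, so
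$$\nu(t)\le40\,v(r)/r\quad\text{for some }t\in[r/2,r]. \tag{3}$$
Applying (1) at this $t$, and using $F(l,t)\le F(l,r)$, gives the second version. ∎

## 4. Which manifolds are essential at infinity

**Lemma 4.** *Let $S\subset M\setminus K$ be a closed hypersurface containing no essential loop. Let $L\supset K\cup S$ be compact, and suppose that every path from $K$ to $M\setminus L$ meets $S$. Then $M\setminus L$ contains no essential loop.*

*Proof.* A smooth loop in $M\setminus L$ bounds a smooth disc $f:D^2\to M$ transverse to $S$. Consider the component of $D^2\setminus f^{-1}(S)$ containing $\partial D^2$. By hypothesis its image misses $K$. Its closure is a disc with holes, whose inner boundaries are mapped into $S$. These can be filled in $M\setminus K$. ∎

The next lemma is standard; the argument goes back to A. Schwarz (see the discussion in [Na]).

**Lemma 5.** *Let $\Sigma$ be a closed manifold in a component $E$ of $M\setminus K$. Suppose that $\Sigma$ has a finite open cover of multiplicity at most $d$ whose members contain no essential loops. Then the map $\Sigma\to B\pi_1(E)$ factors, up to homotopy, through a complex of dimension at most $d-1$.*

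*Proof.* Put $G=\pi_1(E)$, and let $\widehat\Sigma\to\Sigma$ be the restriction of the universal covering of $E$. It is trivial over each member $V$ of the cover. The sheets $V\times\{g\}$ form a $G$-invariant cover of $\widehat\Sigma$, whose nerve $P$ has dimension at most $d-1$.

The vertices of a simplex of $P$ lie over distinct members $V$, so $G$ acts freely on $P$. A partition of unity on $\Sigma$ gives an equivariant map $\widehat\Sigma\to P$. Thus $\widehat\Sigma\to\Sigma$ is pulled back from $P\to P/G$, and its classifying map factors through $P/G$. ∎

**Proposition 6.**

(a) *If $M$ is not s.c.i., it is $1$-essential at infinity.*

(b) *If $n=3$ and $M$ is not s.c.i., it is $2$-essential at infinity.*

(c) *Let $M$ have an end $N\times[0,\infty)$ as in Theorem D. If $H^d(\pi_1N;A)\to H^d(N;A)$ is non-zero for some $\pi_1N$-module $A$, then $M$ is $d$-essential at infinity.*

*Proof.* (a) Suppose $M$ is not $1$-essential at infinity. An open cover of multiplicity one consists of unions of components. So every compact $K$ lies in the interior of a domain $\Omega$ whose boundary contains no essential loop. Lemma 4, with $S=\partial\Omega$ and $L=\Omega$, shows that $M$ is s.c.i.

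(b) Suppose $M$ is not $2$-essential at infinity, and let $K$ be compact. There is a domain $\Omega$, with $K$ in its interior, such that Lemma 5 applies with $d=2$ to each component of $\partial\Omega$. Orient $M$, and orient $\partial\Omega$ as a boundary.

If a component of $\partial\Omega$ lies in the component $E$ of $M\setminus K$, its class maps to zero in $H_2(\pi_1E)$, since the map to $B\pi_1E$ factors through a graph. Hopf's exact sequence
$$\pi_2(E)\to H_2(E)\to H_2(\pi_1E)$$
then shows that $\partial\Omega$ is homologous to a sum of singular spheres. This homology takes place in some compact 3-dimensional submanifold $X\subset M\setminus K$.

We use the following standard form of the sphere theorem [Ha, §3.1]: in a compact connected orientable 3-manifold, finitely many disjoint embedded spheres generate $\pi_2$ as a $\pi_1$-module. Applying it to the components of $X$ gives disjoint embedded spheres $S_i\subset X$ and integers $m_i$ with
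$$[\partial\Omega]=\sum m_i[S_i]\quad\text{in }H_2(X).$$

Put $L=X\cup\Omega$. A path from $K$ to $M\setminus L$ has both endpoints outside $X$, so intersection with it defines a homomorphism $H_2(X)\to\mathbb Z$. This homomorphism takes the value $\pm1$ on $[\partial\Omega]$. Hence the path meets $S=\bigcup S_i$. Lemma 4 shows that $M$ is s.c.i.

(c) Take $K=N\times\{0\}$ and $E=N\times(0,\infty)$. For any $\Omega$ as in the definition, $\Sigma=\partial\Omega\cap E$ is homologous in $E$ to a slice of the product. So the projection $\Sigma\to N$ has total degree $\pm1$. By Poincaré duality it is injective on cohomology with local coefficients. Thus $H^d(\pi_1E;A)\to H^d(\Sigma;A)$ is non-zero, which excludes a factorization as in Lemma 5. ∎

**Proof of Theorem A.** Combine Theorem 3 with Proposition 6(a),(b). When $n=2$ or $3$ we have $d=n-1$, so (NC) is not needed. ∎

**Proof of Theorem D.** If $\pi_1N$ is not free, Stallings' theorem [S2] says that its cohomological dimension is at least $2$. So $H^2(\pi_1N;A)\ne0$ for some module $A$, and this group always injects into $H^2(N;A)$. If $N$ is aspherical, use $H^{n-1}(\pi_1N;\mathbb Z)=H^{n-1}(N;\mathbb Z)\neq0$. In both cases, apply Proposition 6(c) and Theorem 3. ∎

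**Proof of Corollary B.** Suppose that $M$ is not s.c.i.

In case 1, inequality (1) gives $r\le CF(L,r)$ for a fixed $L$ along a sequence $r\to\infty$, a contradiction. The last sentence of case 1 follows from (3).

In the other cases put $L=C(1+v(r)/r)^{1/d}$. In cases 2, 3 and 4 respectively, Theorem A gives
$$r\le CL^{p-1}r^\beta,\qquad r\le C\,\Phi(CL)/L,\qquad r\le C\log L.$$
Hence, for all large $r$,
$$L\ge cr^{(1-\beta)/(p-1)},\qquad L\ge c\,\sigma_\Phi(r),\qquad L\ge e^{cr},$$
respectively. For the middle inequality we used that $\sigma_\Phi$ is admissible. Each lower bound tends to infinity and contradicts the assumed volume growth. ∎

**Proof of Corollary E.** Condition (SL) holds by §2. A contractible s.c.i. open manifold of dimension $n\ge3$ is homeomorphic to $\mathbb R^n$. This is due to Stallings [S1] for $n\ge5$, to Freedman [Fr] for $n=4$, and to Edwards [Ed], together with Perelman's proof of the Poincaré conjecture, for $n=3$. So Corollary B(2), with $p=2$ and $\beta=0$, gives the first assertion and the case $n=3$.

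If $M$ is the interior of a compact manifold, its boundary $N$ is a homology sphere, so $\pi_1N$ is perfect. If $M$ is not s.c.i., then $\pi_1N$ is non-trivial and hence not free. Theorem D then gives $v(r)\ge cr^3$ for all large $r$. ∎

## 5. Sharpness: proof of Theorem C

### 5.1. The manifolds

We choose a compact domain $H\subset S^n$ and a diffeomorphism $\phi$ of $S^n$ with $\phi(H)\subset\operatorname{int}H$. We then put
$$M=S^n\setminus\bigcap_{k\ge0}\phi^k(H),\qquad T_0=S^n\setminus\operatorname{int}H,\qquad N=\partial H,\qquad W=H\setminus\operatorname{int}\phi(H).$$

**The case $n=3$.** Let $H$ be an unknotted solid torus, and let $\phi(H)\subset H$ be the Whitehead embedding. Then $M$ is the Whitehead manifold, which is contractible and not s.c.i. [Wh].

**The case $n\ge4$.** We take the complement of a continuum of the type introduced by Case and Chamberlin [CC]. Let $H$ be a ball with two 1-handles, so that $\pi_1H$ is free on two generators $\xi,\eta$.

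Each handle contains a cylinder $[0,9]\times D^{n-1}$, with $[0,9]\times S^{n-2}\subset N$. Write $x$ for its first coordinate, and put $I_j=[2j-1,2j]$ for $1\le j\le4$. Call the eight sets $I_j\times D^{n-1}$ *blocks*, and call the two blocks with $j=1$ *gates*.

Choose an orientation-preserving embedding $\phi:H\to\operatorname{int}H$ onto a thin neighbourhood of a wedge of two circles, with these properties:

- $\phi_*\xi=\xi\eta\xi^{-1}\eta^{-1}$ and $\phi_*\eta=\xi\eta^{-1}\xi^{-1}\eta$.
- The preimage of the gates is the union of the eight blocks, one for each letter of these words.
- Each block is mapped across its gate by the product of an isometry $I_j\to I_1$ and a similarity of $D^{n-1}$ onto a small disc.

Since $n\ge4$, any two embeddings of the wedge in $S^n$ are isotopic. By twisting the handles between blocks if necessary, we make their normal framings agree as well. Then $\phi$ is isotopic to the inclusion, so it extends to a diffeomorphism of $S^n$.

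Each $\phi^k(T_0)$ is simply connected, by general position. By Alexander duality, the inclusion $\phi^k(T_0)\subset\phi^{k+1}(T_0)$ is zero on reduced homology, because $\phi$ induces zero on $H^1(H)$. Hence $M$ is simply connected and acyclic, so it is contractible.

The two words above do not commute, so $\phi_*$ is injective on $\pi_1H$. A loop on $\phi^k(N)$ running once along a handle is therefore non-trivial in $H\supset M\setminus T_0$. These loops leave every compact subset of $M$, so $M$ is not s.c.i.

Both $N$ and $W$ consist of a *core* and two *tubes*:

- In $N$, the tubes are $[0,9]\times S^{n-2}$, and the core is $S^{n-1}$ with four holes.
- In $W$, the tubes are $I_1\times Q$, where $Q$ is $D^{n-1}$ with four holes. The core is an $n$-ball with thin neighbourhoods of finitely many disjoint trees removed.

Since $n\ge4$, both cores and both cross-sections $S^{n-2}$ and $Q$ are simply connected.

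### 5.2. The metrics

In both cases, insert a collar $Z_k=N\times[0,1]$, with coordinate $\tau\in[0,1]$, along each $\phi^k(N)$. This gives
$$M\cong T_0\cup Z_0\cup W_0\cup Z_1\cup W_1\cup\cdots,$$
where each $W_k$ is a copy of $W$. Put $T_{k+1}=T_k\cup Z_k\cup W_k$. After absorbing one collar, $\phi$ induces a diffeomorphism of $M$, still written $\phi$, which maps $T_0$ onto $T_1$ and shifts the pieces $Z_k$ and $W_k$.

The *level* of a point is the least $k\ge0$ such that it lies in $T_{k+1}$. Take the base point in $T_0$.

Choose a reference metric $g_0$ on $M$ which equals $d\tau^2+g_N$ on every $Z_k$, equals a fixed metric $g_W$ on every $W_k$, and is a product near the boundaries of all pieces. For $n\ge4$, choose $g_N$ and $g_W$ to be the products $dx^2+g_{S^{n-2}}$ and $dx^2+g_Q$ on the tubes.

Outside the compact set $T_0$, the map $\phi$ preserves $g_0$. So there is $\lambda\ge2$ such that $\phi$ multiplies $g_0$-areas by at most $\lambda$. Put $\sigma_k=\sigma(\lambda^k)$ and $A_k=\lambda^k\sigma_k$. Then
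$$1\le\sigma_k\le\lambda^k,\qquad\sigma_k\le\sigma_{k+1}\le\lambda\sigma_k,\qquad\lambda A_k\le A_{k+1}\le\lambda^2A_k. \tag{4}$$
From now on, constants are independent of $k$.

Fix a smooth non-decreasing function $\chi(\tau)$ equal to $0$ on $[0,\frac13]$ and to $1$ on $[\frac23,1]$. On $Z_k$ put
$$s=(1-\chi)\sigma_k+\chi\sigma_{k+1},\qquad \bar s=(1-\chi)\sigma_k+\chi.$$
Define $g=g_0$ on $T_0$, and $g=u_k(\tau)^2d\tau^2+q_{k,\tau}$ on $Z_k$. The metrics $q_{k,\tau}$ on $N$, and the metric $g$ on $W_k$, are as follows.

- **For $n=3$:** put $q_{k,\tau}=s^2g_N$, and $g=\sigma_{k+1}^2g_W$ on $W_k$.
- **For $n\ge4$:** let $\psi_1,\dots,\psi_4$ be translates of one smooth non-negative function of integral $1$, with $\psi_j$ supported in the interior of $I_j$ and symmetric about its midpoint. Obtain $q_{k,\tau}$ from $g_N$ by replacing $dx^2$ on both tubes by $w^2dx^2$, where
$$w=1+(s-1)\psi_1+(\bar s-1)(\psi_2+\psi_3+\psi_4).$$
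Obtain $g$ on $W_k$ from $g_W$ by replacing $dx^2$ on both tubes by $(1+(\sigma_{k+1}-1)\psi_1)^2dx^2$.

The smooth function $u_k$ equals $\lambda^{k+1}$ on $[\frac16,\frac56]$, is monotone on the two remaining intervals, and is constant near $0$ and near $1$. Its end values are $\sigma_k$ and $\sigma_{k+1}$ if $n=3$, and are both $1$ if $n\ge4$.

The pieces fit together smoothly. In particular, for $n\ge4$, all four intervals $I_j$ have length $\sigma_k$ at $\tau=0$, as they do on the adjacent boundary of $W_{k-1}$. At $\tau=1$ only $I_1$ is stretched, to length $\sigma_{k+1}$, as on the adjacent boundary of $W_k$.

The first and last thirds of $Z_k$ are Riemannian products of length at least $\lambda^{k+1}/6$.

**Completeness and volume.** A path from the base point to a point of level $k\ge1$ crosses $Z_{k-1}$, so it has length at least $\frac23\lambda^k$. Hence $g$ is complete, and for $r\ge1$,
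$$\text{every point of }B(r)\text{ has level }k\text{ with }\lambda^k\le2r. \tag{5}$$
The formulas for $g$ give $\operatorname{vol}(Z_k\cup W_k)\le C\lambda^k\sigma_k^d$. Summing, and using (5), gives $v(r)\le Cr\sigma(r)^d$.

**Bounded geometry.** On $Z_k$ use the arclength coordinate $y$, with $dy=u_kd\tau$. The first and second $y$-derivatives of $s$ and $\bar s$ are $O(\sigma_k\lambda^{-k})$ and $O(\sigma_k\lambda^{-2k})$ respectively.

For $n=3$, the metric $\sigma_k^{-2}g$ on $Z_k$ is therefore a warped product whose warping function lies in $[1,\lambda]$ and has bounded first and second derivatives. On $W_k$ it is a multiple of $g_W$ by a factor in $[1,\lambda^2]$. So $\sigma_k^{-2}g$ has uniformly bounded geometry near the points of level $k$. Since $\sigma_k\ge1$, the metric $g$ has bounded geometry.

For $n\ge4$, outside the middle thirds of the collars the metric is assembled from finitely many fixed pieces and their products with Euclidean intervals or rectangles. The same is true over the core of $N$ in a middle third. Over a tube, $g$ is the product of $S^{n-2}$ with the surface $dy^2+w^2dx^2$. The curvature $-w_{yy}/w$ of this surface is bounded. Since $w_y/w$ is also bounded, $g$ is uniformly bi-Lipschitz at unit scale to the product of a slice with an interval. Thus unit balls have volume bounded below, and the injectivity radius is bounded below by [CGT].

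### 5.3. Local estimates

**Lemma 7.** *There are constants $c\in(0,1)$ and $C$ such that:*

(i) *On $T_k$, $g$-areas are at most $CA_k$ times $g_0$-areas.*

(ii) *A loop of $g$-length $l\le c\sigma_k$ through a point of level $k$ has $\operatorname{Fill}_g\le Cl^2$.*

(iii) *If $z$ has level $k$ and $\operatorname{dist}_g(z,z')\le c\sigma_k$, then $z$ and $z'$ are joined by a path of $g$-length at most $C\operatorname{dist}_g(z,z')$ and of $g_0$-length at most $C$.*

*Proof.* On $T_k$, one direction is stretched by at most $\lambda^k$, and the orthogonal directions by at most $C\sigma_k$. This gives (i).

For $n=3$, (ii) follows from the uniformly bounded geometry of $\sigma_k^{-2}g$. For (iii), a minimizing $g$-geodesic works, because $g\ge\lambda^{-2}\sigma_k^2g_0$ along it.

Now let $n\ge4$. Let $\gamma$ be a path or loop of $g$-length $l\le c\sigma_k$ through a point of level $k$, where $c<1/6$. We deform $\gamma$ by two slides, each linear in the relevant arclength coordinate.

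*First slide.* If $\gamma\subset Z_k$, slide it in the direction of increasing $y$ into the last slice that it meets. We have $q_{k,\tau'}\le Cq_{k,\tau}$ for $\tau'\ge\tau$, because $\bar s$ is non-increasing and $s$ grows by a factor of at most $\lambda$. So lengths grow by at most a constant factor.

Otherwise $\gamma$ meets $W_{k-1}$ or $W_k$, where $W_{-1}$ means $T_0$. It then lies in that piece together with the adjacent product thirds of collars. Slide it along these products into the piece.

The resulting curve $\gamma_1$ has length at most $C_1l$, with $C_1$ independent of $c$. If it lies in $T_0$, we stop. Otherwise it lies in a slice of $Z_k$, in $W_{k-1}$, or in $W_k$. Each of these consists of a core with a fixed metric and two Riemannian product tubes of length at least $\sigma_k$.

*Second slide.* Take $c<1/C_1$, so that $\gamma_1$ cannot cross a tube. If $\gamma_1$ misses the core, slide it along its tube into a cross-section that it meets. Otherwise, each arc of $\gamma_1$ in a tube reaches exactly one end of that tube, and we slide the arc to that end.

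The final curve lies in one of finitely many fixed compact simply connected Riemannian manifolds with corners: $T_0$, a core, $Q$ or $S^{n-2}$. Call this manifold $Y$; on it $g=g_0$. All intermediate curves and all tracks of points have $g$-length at most $Cl$, and the two slides sweep out area at most $Cl^2$. Since $Y$ satisfies a quadratic isoperimetric inequality, (ii) follows.

For (iii), apply the slides to a minimizing geodesic from $z$ to $z'$. Join $z$ to $z'$ by their tracks and a shortest path in $Y$. This path has $g$-length at most $C\operatorname{dist}_g(z,z')$. Its $g_0$-length is bounded, since it consists of at most four segments in the $\tau$- or $x$-direction and a shortest path in $Y$. ∎

### 5.4. Filling long loops

**Lemma 8.** *For every $b$ there is $C_b$ such that each loop of $g_0$-length at most $b$ through a point of level $i$ has $\operatorname{Fill}_g\le C_bA_i$.*

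*Proof.* Each collar has $g_0$-length one, so the levels met by the loop differ from $i$ by at most $b+1$. Hence the loop is $\phi^j(\gamma')$, where $0\le j\le i$, and $\gamma'$ has $g_0$-length at most $b$ and lies in a compact set depending only on $b$.

By the Arzelà–Ascoli theorem and the simple connectivity of $M$, all such loops $\gamma'$ bound discs of uniformly bounded $g_0$-area in one set $T_m$, where $m=m(b)\ge1$. We apply $\phi^j$ to such a disc and estimate its $g$-area pointwise.

For $z\in T_m$, let $e$ be the number of the points $z,\phi(z),\dots,\phi^{j-1}(z)$ that lie in $T_0$. These points form an initial segment of the sequence. Thus $\phi^j(z)\in T_{j-e+m}$, and $\phi^j$ multiplies $g_0$-areas at $z$ by at most $\lambda^e$. By Lemma 7(i) and (4), the map $\phi^j:(T_m,g_0)\to(M,g)$ multiplies areas at $z$ by at most
$$C\lambda^eA_{j-e+m}\le CA_{j+m}\le C\lambda^{2m}A_i.$$
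This proves the lemma. ∎

**Lemma 9.** *Let $\gamma$ be a loop of $g$-length $l>c\sigma_k$ all of whose points have level at most $k$. Then $\operatorname{Fill}_g(\gamma)\le C\lambda^kl$.*

*Proof.* Fix a small $\delta>0$. Subdivide $\gamma$ at successive points $z_j$, of levels $i_j$, so that the arc starting at $z_j$ has $g$-length $\delta\sigma_{i_j}$. The last arc may be shorter. Then
$$\sum_jA_{i_j}\le\lambda^k\sum_j\sigma_{i_j}\le\lambda^k\Bigl(\frac l\delta+\sigma_k\Bigr)\le C\lambda^kl. \tag{6}$$

Replace each arc by the path given by Lemma 7(iii). If $\delta$ is small enough, Lemma 7(ii) applies to the loop formed by the arc and its replacement. So the $j$-th replacement costs area at most $C\sigma_{i_j}^2\le CA_{i_j}$. The new arcs have bounded $g_0$-length. In particular, $|i_{j+1}-i_j|$ is bounded.

Choose $z_*\in\partial T_0$ and a properly embedded arc in the connected manifold $Z_0\cup W_0$ from $z_*$ to $\phi(z_*)$. Its forward translates form an embedded ray $R$. Join each $z_j$ to $\phi^{i_j}(z_*)\in R$ by a path of bounded $g_0$-length.

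The modified loop now decomposes into one loop of bounded $g_0$-length through each $z_j$, together with a loop contained in $R$. The loop in $R$ has filling area zero. By Lemma 8, the others have total filling area at most $C\sum_jA_{i_j}$. Now use (6). ∎

**End of the proof of Theorem C.** Let $l,r\ge1$, and let $\gamma\subset B(r)$ have length $l'\le l$. Let $k$ be the largest level met by $\gamma$. By (5), $\lambda^k\le2r$.

If $l'\le c\sigma_k$, put $t=\min(l,r)$. Then $\sigma(t)\le l$ and $l'\le2t$. Lemma 7(ii) gives $\operatorname{Fill}_g(\gamma)\le Clt$.

If $l'>c\sigma_k$, put $t=\min(\lambda^k,r)$. Then $\sigma(t)\le l/c$ and $\lambda^k\le2t$. Lemma 9 gives $\operatorname{Fill}_g(\gamma)\le Clt$.

This proves the filling bound in (2). The other assertions were proved in §§5.1–5.2. ∎

### 5.5. Condition (NC) cannot be dropped when $n\ge4$

Give $\mathbb R^2\times S^{n-2}$ the metric $|dz|^2+(1+|z|^2)^{-2}g_{S^{n-2}}$. This manifold is complete and simply connected, has finite volume, and is not s.c.i.

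Over each planar disc of radius $2$, the metric is uniformly bi-Lipschitz to the product of that disc with a round sphere of radius at most $1$. Such products satisfy a uniform quadratic isoperimetric inequality. By cutting into arcs of length at most one, a loop of length $l\ge1$ can therefore be pushed to its projection in $\mathbb R^2\times\{\mathrm{pt}\}$ with area $O(l)$.

Hence $F(l)\le Cl^2$ for all $l>0$. So (SL) holds, but the right-hand side of (1) is bounded and (1) fails.
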